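\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Cs}{\mathcal{C}^{sm}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\LogA}{LogA}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
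\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\id}{id}

\title{Field theories in tropical and logarithmic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The clutching and gluing maps between moduli stacks of stable curves become logarithmic once the legs are given lengths. Holmes and Spelier used this to define cohomological field theories with values in logarithmic Chow rings. We show that every such theory is an ordinary cohomological field theory. New theories do appear when the loop axiom is dropped, and for these we prove a classification of Givental--Teleman type. In cohomology, the partial logarithmic theories with invertible handle element are in explicit bijection with systems of piecewise polynomial functions on tropical curves that satisfy three elementary axioms.
\end{abstract}

\maketitle

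\section{Introduction}

\subsection{Main Results}
In \cite{KM}, abstracting from Gromov--Witten theory, Kontsevich and Manin defined a \emph{cohomological field theory} (CohFT). It is a system of classes $\Omega_{g,n}(v_1,\ldots,v_n)$ on the stacks $\Mbar_{g,n}$, multilinear in vectors from a state space $V$, that is compatible with the maps of Knudsen \cite{Knudsen}:
\begin{itemize}
\item the \emph{clutching axiom} writes the pullback of $\Omega_{g,n}$ to $\Mbar_{g_1,n_1+1}\times\Mbar_{g_2,n_2+1}$ as a sum of exterior products of classes of the theory;
\item the \emph{loop axiom} writes its pullback to $\Mbar_{g-1,n+2}$ as a trace of $\Omega_{g-1,n+2}$; and
\item the \emph{unit axiom} identifies pullback to $\Mbar_{g,n+1}$ with the insertion of a vector $\one\in V$.
\end{itemize}
Without the loop axiom one speaks of a \emph{partial} CohFT \cite{LRZ}. The central theorem of the subject, due to Givental and Teleman \cite{Givental,Teleman}, expresses every semisimple CohFT as a sum over graphs.

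Logarithmic Gromov--Witten theory produces classes on logarithmic blow-ups of $\Mbar_{g,n}$. At first sight the axioms make no sense for them, because clutching and gluing are not logarithmic morphisms. Two remedies are known. Huszar, Marcus, and Ulirsch \cite{HMU} give the new edge infinite length, which leads to \emph{sub-logarithmic morphisms}. Holmes and Spelier \cite{HS} give every leg a finite length and add lengths when gluing. This allows them to define (partial) \emph{logarithmic CohFTs}, and they prove that the logarithmic double ramification cycle is a partial one.

In this article we determine what logarithmic CohFTs are, and we find the logarithmic form of the Givental--Teleman theorem. Section~\ref{sec:sublog} uses sub-logarithmic morphisms to prove a descent criterion for logarithmic Chow classes. Section~\ref{sec:log} applies it to logarithmic CohFTs. Section~\ref{sec:classes} turns piecewise polynomial functions on tropical curves into logarithmic cohomology classes, compatibly with the clutching and forgetful maps. Section~\ref{sec:trop} defines tropical field theories and proves the classification. The results are as follows; the precise statements are Theorems~\ref{thm:rigid} and~\ref{thm:class}.

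\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item Every logarithmic CohFT is an ordinary CohFT. This holds in Chow and in cohomology, for state spaces of any dimension. A partial logarithmic CohFT is defined on blow-ups that involve only the non-separating nodes.
\item In cohomology, an explicit graph sum gives a bijection between tropical field theories and partial logarithmic CohFTs, provided the handle element is invertible.
\end{enumerate}
\end{theorem}

The \emph{handle element} is the vector dual to the degree zero part of $\Omega_{1,1}$. In Part (ii) the state space is finite-dimensional, or graded with finite-dimensional pieces, and it need not be semisimple. It follows that all these theories take tautological values. Part (i) shows that a logarithmic class which is not pulled back from $\Mbar_{g,n}$ is never a value of a theory satisfying all three axioms, however the state space is enlarged. Loop formulas for such classes, like those of \cite{Spelier} and \cite{HHS}, therefore have to take a different shape. Part (i) also conflicts with the non-classical logarithmic CohFTs reported in \cite[Section 1]{HS}; we locate the obstruction in Remark~\ref{rem:minimal}.

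The closest earlier result to Part (ii) is due to Borot, Ragni, and Rossi \cite{BRR}. They classify invertible F-CohFTs, a variant of partial CohFTs, on curves of compact type, and they stress that this gives no information outside that locus (see also \cite{BGU} for symmetries that are invisible on it). By Part (i), all logarithmic phenomena occur outside compact type. Our use of stable cohomology, and of the stratification by a component of large genus, comes from \cite{Teleman}. The decorated strata in our graph sum are cohomological versions of those in \cite{PRSS}. We do not prove Part (ii) in Chow, nor for non-invertible handle elements.

\subsection{Tropical field theories}\label{sec:examples}
A tropical field theory attaches to a graph with vertices labelled by $V$ a piecewise polynomial function of the edge lengths, with coefficients depending on cotangent classes at the nodes. It must be multiplicative for graphs joined at a vertex, continuous under edge contraction, and invariant under subdivision (Definition~\ref{def:tft}). The familiar example is a product of propagators, one for each edge. It yields Givental's graph sum.

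For a logarithmic example take $V=\Q$. Let $m(G)$ be the least total length of a basis of $H_1(G,\Z/2)$. This function is additive for graphs joined at a vertex, continuous, and unchanged by subdivision. So $\exp(m)$ is a tropical field theory. On the theta graph
\[
m=\ell_1+\ell_2+\ell_3+\min(\ell_1,\ell_2,\ell_3).
\]
Hence the resulting class has non-zero degree on exceptional curves over $\Mbar_2$, and is not classical.

Finally, the logarithmic double ramification cycle has handle element zero, so only Part (i) applies to it. In genus one, with weights $(2,-2)$, it is the zero divisor of the Abel--Jacobi section on the blow-up of $\Mbar_{1,2}$ at the curve with two non-separating nodes. This divisor meets the exceptional curve without containing it. The cycle is therefore not a value of any logarithmic CohFT.

\section{Logarithmic Chow rings and sub-logarithmic morphisms}\label{sec:sublog}

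We work over $\mathbb{C}$ with rational coefficients. Stacks other than Artin fans are separated and Deligne--Mumford, and logarithmic structures are fine and saturated.

\subsection{Logarithmic Chow rings}
For a proper stack $Z$, let $A^*(Z)$ denote either the operational Chow ring or the ring $\bigoplus_d\mathrm{Gr}^W_{2d}H^{2d}(Z)$. For smooth $Z$ these are the Chow ring and the even cohomology. In both cases, for every projective surjection $Z'\to Z$ the sequence
\begin{equation}\label{eq:descent}
0\longrightarrow A^*(Z)\longrightarrow A^*(Z')\xrightarrow{\ p_1^*-p_2^*\ }A^*(Z'\times_ZZ')
\end{equation}
is exact. For Chow rings of schemes this is \cite[Theorem 2.3]{Kimura}. It passes to stacks because $A^*(Z)$ is the limit of the rings $A^*(B)$ over all schemes $B\to Z$. In cohomology it is the top weight part of the spectral sequence of cohomological descent, since $H^j$ of a proper space has weights at most $j$ \cite{Deligne}.

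For a proper logarithmic stack $Y$ put
\[
\LogA^*(Y)=\varinjlim A^*(\widetilde Y),
\]
where $\widetilde Y=\Bl_IY$ runs over the logarithmic blow-ups in coherent ideals $I\subseteq\overline M_Y$ with non-empty stalks \cite{Niziol}. These blow-ups are projective and surjective, so all transition maps are injective. (In \cite{HS} operational classes are tested on Artin stacks as well as schemes. The resulting ring maps to ours, and the two conventions agree on smooth stacks.)

Base change along a saturated morphism does not require saturation \cite{Tsuji}. So if $Z\to Y$ is saturated, the pullback of $\widetilde Y$ to $Z$ has the ordinary fiber product as its underlying stack. By \eqref{eq:descent}, \emph{a saturated, projective, surjective morphism induces an injection on $\LogA^*$}. Morphisms modelled on the inclusion of a free summand, or on the diagonal $\N\to\N^2$, are saturated.

Let $(Y,\Delta)$ be a smooth stack of finite type with a normal crossing divisor that has at most $N$ branches at each point. Let $\Sigma$ be a smooth projective $S_N$-invariant subdivision of $\R_{\geq0}^N$. It subdivides every cone of $(Y,\Delta)$ and defines a smooth logarithmic blow-up $Y_\Sigma$. The formation of $Y_\Sigma$ commutes with strict morphisms of such pairs. These blow-ups are cofinal. Indeed, a given blow-up involves only finitely many subdivisions of orthants. One pulls them back along all coordinate projections of $\R_{\geq0}^N$ and resolves the common refinement equivariantly \cite{AW}.

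\subsection{Sub-logarithmic morphisms}
Following \cite{HMU}, write $M^\infty=M\sqcup\{\infty\}$ for a logarithmic structure with an absorbing element adjoined, which maps to $0\in\mathcal O$. A \emph{sub-logarithmic morphism} $f\colon Z\to Y$ is a morphism of underlying stacks with a compatible homomorphism $f^\flat\colon f^{-1}M_Y\to M_Z^\infty$. Logarithmic blow-ups keep their universal property in this setting.

\begin{lemma}\label{lem:lift}
Let $f\colon Z\to Y$ be sub-logarithmic and let $I\subseteq\overline M_Y$ be a coherent ideal. Suppose that at every point the finite elements of $f^\flat(I)$ generate a non-empty principal ideal of $\overline M_Z$. Then $f$ lifts uniquely to a sub-logarithmic morphism $Z\to\Bl_IY$.
\end{lemma}

\begin{proof}
Work in a chart $Q$ of $Y$ with $I\subseteq Q$. The blow-up has charts $Q_j$ for $j\in I$, where $Q_j$ is the saturation of $Q+\langle i-j\mid i\in I\rangle$. A lift to this chart is an extension of $Q\to M_Z^\infty$ to $Q_j$. If one exists, then $f^\flat(j)$ divides every $f^\flat(i)$. So it is finite and generates the given ideal.

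Conversely, let $j$ have this property. Since $Q$ is saturated, $Q_j\subseteq Q-\N j$. Since $f^\flat(j)$ is finite, $f^\flat$ extends uniquely to a homomorphism $Q-\N j\to(M_Z^{gp})^\infty$. This sends $Q_j$ into $M_Z^\infty$, because $M_Z$ is saturated. Two choices of $f^\flat(j)$ differ by a unit, so the local lifts agree.
\end{proof}

Let $Y\to X$ be a morphism of connected proper logarithmic stacks that is the identity on underlying stacks. Suppose that $\overline M_Y=\overline M_X\oplus\N\ell$ and that all lifts of $\ell$ map to $0\in\mathcal O$. Write $k(m)$ for the coefficient of $\ell$ in $m\in M_Y$. Let $P$ be the standard logarithmic point, with generator $t$. The \emph{translation} $\tau\colon Y\times P\to Y$ is given by $m\mapsto m+k(m)t$.

\begin{proposition}\label{prop:translation}
If $\gamma\in\LogA^*(Y)$ satisfies $\tau^*\gamma=\mathrm{pr}^*\gamma$ on $Y\times P$, then $\gamma\in\LogA^*(X)$.
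\end{proposition}

\begin{proof}
The idea is to set $t=\infty$. Let $\gamma$ be defined on $\widetilde Y=\Bl_IY$. As $\ell$ is nowhere a unit, the least value of $k$ on a stalk of $I$ is constant. Subtracting a multiple of $\ell$ from $I$, we may assume it is zero. Then $J=I\cap\overline M_X$ has non-empty stalks. Put $\widetilde X=\Bl_JX$. By Lemma~\ref{lem:lift}, the sub-logarithmic section $X\to Y$ with $\ell\mapsto\infty$ lifts to $s\colon\widetilde X\to\widetilde Y$.

Let $Y'$ be the blow-up of $Y$ in both $I$ and $J$, with its maps $b\colon Y'\to\widetilde Y$ and $q\colon Y'\to\widetilde X$. Let $W$ be the blow-up of $Y'\times P$ in $\tau^*I$. It has a projection $w\colon W\to Y'$ and a map $\widetilde\tau\colon W\to\widetilde Y$ over $\tau$. Transition maps are injective, so the hypothesis gives $\widetilde\tau^*\gamma=w^*b^*\gamma$ in $A^*(W)$.

Consider the sub-logarithmic section $Y'\to Y'\times P$ with $t\mapsto\infty$. The finite elements in the image of $\tau^*I$ generate the pullback of $J$, which is principal. So the section lifts to $\sigma\colon Y'\to W$. Both $\widetilde\tau\sigma$ and $sq$ lift the composite $Y'\to X\to Y$, so they are equal. Since $w\sigma=\id$, we obtain $b^*\gamma=q^*s^*\gamma$.
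\end{proof}

\section{Field theories in logarithmic geometry}\label{sec:log}

\subsection{Clutching and gluing}
We use three logarithmic structures on $\Mbar_{g,n}$. The divisor $\Delta_{irr}$ of curves with a non-separating node defines $\Mbar_{g,n}^{irr}$, and the whole boundary defines $\Mbar_{g,n}^{log}$. The stack $\MM_{g,n}$ of \cite{HS} has, in addition, a free generator $\ell_i$ for each marking. This \emph{length} of the $i$-th leg maps to zero in the structure sheaf, and its line bundle is the cotangent line. By the previous section,
\[
A^*(\Mbar_{g,n})\subseteq\LogA^*(\Mbar_{g,n}^{irr})\subseteq\LogA^*(\Mbar_{g,n}^{log})\subseteq\LogA^*(\MM_{g,n}),
\]
and the same holds for products.

By \cite[Theorem A]{HS}, the clutching and gluing maps lift to logarithmic morphisms
\[
\gl\colon\MM_{g_1,n_1+1}\times\MM_{g_2,n_2+1}\longrightarrow\MM_{g,n},\qquad
\gl\colon\MM_{g-1,n+2}\longrightarrow\MM_{g,n}.
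\]
Joining the markings $\star$ and $\bullet$ creates a node with smoothing parameter $\ell_\star+\ell_\bullet$, and all other lengths are preserved. There is also a forgetful map $\pi\colon\MM_{g,n+1}\to\MM_{g,n}$ lying over the usual one for logarithmic curves.

\begin{definition}[{cf.\ \cite[Definition 6.1]{HS}}]\label{def:cohft}
Let $V$ be a vector space with a symmetric bilinear form $\eta$, dual bases $(e_j)$ and $(e^j)$, and a vector $\one$. A \emph{partial logarithmic CohFT} is a system of $S_n$-equivariant linear maps $\Omega_{g,n}\colon V^{\otimes n}\to\LogA^*(\MM_{g,n})$ such that
\begin{enumerate}[(i)]
\item $\gl^*\Omega_{g,n}(v)=\sum_j\Omega_{g_1,n_1+1}(v_{I_1},e_j)\boxtimes\Omega_{g_2,n_2+1}(v_{I_2},e^j)$ for every clutching map, where $I_1\sqcup I_2$ is the partition of the markings;
\item $\Omega_{0,3}(v,w,\one)=\eta(v,w)$; and
\item $\Omega_{g,n+1}(v,\one)=\pi^*\Omega_{g,n}(v)$.
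\end{enumerate}
It is a \emph{logarithmic CohFT} if moreover
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $\gl^*\Omega_{g,n}(v)=\sum_j\Omega_{g-1,n+2}(v,e_j,e^j)$ for every gluing map.
\end{enumerate}
For each input, the sums must have only finitely many non-zero terms.
\end{definition}

\subsection{Descent}
We first remove the lengths of the legs, and then those of the edges.

\begin{lemma}\label{lem:legs}
If $\Omega$ satisfies (i) and (ii), then its values lie in $\LogA^*(\Mbar_{g,n}^{log})$.
\end{lemma}

\begin{proof}
Identify $\MM_{0,3}$ with $P^3$. For $k=1,2$ let $c_k\colon P\to\MM_{0,3}$ give the leg $\bullet$ length $kt$ and the other two legs length $t$. The point $P$ has no non-trivial blow-ups, so $c_k^*$ extracts the degree zero part of a class.

Let $\tau$ be translation in $\ell_n$, and clutch the $n$-th leg to $\bullet$. The two morphisms
\[
\gl\circ(\mathrm{pr},c_2),\quad\gl\circ(\tau,c_1)\colon\quad\MM_{g,n}\times P\longrightarrow\MM_{g,n+1}
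\]
coincide, because $\ell_n+2t=(\ell_n+t)+t$. Pull back $\Omega_{g,n+1}(v_1,\ldots,v_n,\one)$ along both, with $v_n$ and $\one$ on the rational component. By (i) and (ii), the results are $\mathrm{pr}^*\Omega_{g,n}(v)$ and $\tau^*\Omega_{g,n}(v)$. By symmetry, $\Omega_{g,n}(v)$ is invariant under translation in every leg. Now apply Proposition~\ref{prop:translation} to one leg after another. Invariance in the remaining legs persists at each step, since the pullback maps are injective.
\end{proof}

\begin{proposition}\label{prop:edges}
Let $X=\Mbar_{g,n}$, let $\Delta$ be either $\Delta_{irr}$ or the empty divisor, and let $\gamma\in\LogA^*(X^{log})$. Suppose that $\gl^*\gamma\in\LogA^*(D,\Delta)$ for every clutching or gluing map $D\to X$ whose image is not contained in $\Delta$. Then $\gamma\in\LogA^*(X,\Delta)$.
\end{proposition}

\begin{proof}
The maps $(D,\Delta)\to(X,\Delta)$ in question are strict. Let $U$ be the complement of their images. On $U$ the logarithmic structures of $X^{log}$ and $(X,\Delta)$ agree. Let $\gamma$ be defined on a blow-up $\widetilde X$ of $X^{log}$. Choose $X'=(X,\Delta)_\Sigma$ so fine that it dominates $\widetilde X$ over $U$, and that each $\gl^*\gamma$ is defined on $D'=D\times_XX'$. After replacing $\widetilde X$ by the common refinement, we have a projective surjection $\widetilde X\to X'$ that is an isomorphism over $U$.

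Clutching and gluing are saturated. So $\widetilde D=D\times_X\widetilde X$ underlies a logarithmic blow-up of the source of $\gl$. By hypothesis, and because transition maps are injective, $\gamma|_{\widetilde D}$ is pulled back from $D'$. Therefore $p_1^*\gamma-p_2^*\gamma$ vanishes after pullback along the finite surjection
\[
\widetilde X\sqcup\bigsqcup_D\widetilde D\times_{D'}\widetilde D\longrightarrow\widetilde X\times_{X'}\widetilde X .
\]
Applying \eqref{eq:descent} twice, we find that $p_1^*\gamma=p_2^*\gamma$ and that $\gamma\in A^*(X')$.
\end{proof}

\begin{theorem}\label{thm:rigid}
A partial logarithmic CohFT takes values in $\LogA^*(\Mbar_{g,n}^{irr})$. A logarithmic CohFT takes values in $A^*(\Mbar_{g,n})$. Consequently, pullback is a bijection from CohFTs to logarithmic CohFTs.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:legs}, the values lie in $\LogA^*(\Mbar_{g,n}^{log})$. We use induction on $3g-3+n$. For a partial theory, the right side of (i) lies in $\LogA^*(D,\Delta_{irr})$ by induction, so Proposition~\ref{prop:edges} applies with $\Delta=\Delta_{irr}$. For a logarithmic CohFT, the right sides of (i) and (iv) lie in $A^*(D)$ by induction, so it applies with $\Delta=\emptyset$. The axioms hold in the smaller rings because the inclusions commute with $\gl^*$ and $\pi^*$.
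\end{proof}

Combining this with \cite{Teleman} gives the following.

\begin{corollary}
In cohomology, a finite-dimensional semisimple logarithmic CohFT is Givental's graph sum for a unique $R$-matrix.
\end{corollary}

\begin{remark}\label{rem:minimal}
The examples mentioned in \cite[Section 1]{HS} apply the construction of \cite{PZ} to a non-classical class in $\LogA^*(\MM_{g,n})$ that is \emph{minimal}, meaning that every $\gl^*$ kills it. By Proposition~\ref{prop:edges}, such a class does not lie in $\LogA^*(\Mbar_{g,n}^{log})$. The proof of Lemma~\ref{lem:legs} then shows that (i) and (ii) cannot both hold for clutching with $\MM_{0,3}$.

Examples do exist if one gives up the unit altogether. Let $V$ have an isotropic basis $b,c$ with $\eta(b,c)=1$. Put $\Omega_{0,3}(b,b,b)=\min(\ell_1,\ell_2,\ell_3)$, and let all other values on basis vectors be zero. This satisfies (i) and (iv).
\end{remark}

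\section{Piecewise polynomials and tropical classes}\label{sec:classes}

From now on we work in cohomology. In view of Theorem~\ref{thm:rigid}, moduli stacks of curves are always paired with $\Delta_{irr}$. For a normal crossing pair $Y$ put $L^*(Y)=\varinjlim_\Sigma H^*(Y_\Sigma)$. For closed $Z\subseteq Y$, write $L_Z^*(Y)$ for the version with supports over $Z$. Everything up to Proposition~\ref{prop:functorial} applies equally to products of moduli stacks and disjoint unions of graphs.

\subsection{Tropical classes}
Let $G$ be a graph, and let $\sigma_G=\R_{\geq0}^{E(G)}$ have coordinates $\ell_e$. Let $\PP(G)$ be the ring of polynomials in the lengths of the bridges whose coefficients are continuous rational piecewise polynomial functions of the other lengths. Put
\[
\calP(G)=\PP(G)\otimes_{\Q[\ell]}\Q[\psi_h\mid h\text{ a half-edge}],\qquad\ell_e=-\psi_h-\psi_{h'}\ \text{ for }e=\{h,h'\}.
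\]
For a stable graph $\Gamma$, let $\calS(\Gamma)$ be obtained from $\calP(\Gamma)$ by adjoining a variable $\psi_i$ for each leg and variables $\kappa_m(x)$, $m\geq1$, for each vertex $x$. These rings are graded, and we allow formal sums over all degrees.

Restriction to the facet $\ell_e=0$ means restricting the piecewise polynomial and setting $\psi_{h'}=-\psi_h$. Write $\PP_0$, $\calP_0$, and $\calS_0$ for the ideals of elements that vanish on all facets. As $\Q[\psi]$ is free over $\Q[\ell]$, the last two are obtained from the first by base change. Contracting a set of edges $J$ gives a map $\calS(\Gamma/J)\to\calS(\Gamma)$, which sends $\kappa_m(y)$ to the sum of the $\kappa_m(x)$ over the vertices $x$ merged into $y$. We omit this map from the notation.

\begin{definition}
A \emph{tropical class} of type $(g,n)$ is an isomorphism-invariant family $a_\Gamma\in\calS(\Gamma)$, indexed by the stable graphs of that type, such that $a_\Gamma$ and $a_{\Gamma/e}$ agree on the facet $\ell_e=0$. Its \emph{primitive parts} are
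\[
a_\Gamma^\circ=\sum_{J\subseteq E(\Gamma)}(-1)^{|J|}a_{\Gamma/J}.
\]
\end{definition}

M\"obius inversion gives $a_\Gamma=\sum_Ja_{\Gamma/J}^\circ$. Pairing $J$ with $J\cup\{e\}$ shows that the facet condition is equivalent to $a^\circ_\Gamma\in\calS_0(\Gamma)$ for all $\Gamma$.

\subsection{Realization}
Let $X=\Mbar_{g,n}$ and $\Mbar_\Gamma=\prod_x\Mbar_{g(x),n(x)}$, with interior $\calM_\Gamma$. The finite unramified map $\Mbar_\Gamma\to X$ extends to a local isomorphism $N_\Gamma\to X$ from an analytic neighborhood of $\Mbar_\Gamma$. The edges define smooth divisors on $N_\Gamma$ that meet transversally in $\Mbar_\Gamma$.

A function $f\in\PP_0(\Gamma)$ is an equivariant cohomology class on a smooth toric blow-up of $\mathbb A^{E(\Gamma)}$, with support over the origin (see \cite{Brion} and \cite[Theorem 59]{PRSS}). It pulls back to a class $u_f\in L^*_{\Mbar_\Gamma}(N_\Gamma)$. For $\beta\in H^*(\Mbar_\Gamma)$ let
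\[
[\Gamma;f\beta]\in L^*(X)
\]
be the trace of $\beta u_f$ along $N_\Gamma\to X$. Traces along local isomorphisms commute with arbitrary base change. The function $\ell_e$ gives the Thom class of the divisor $e$. So it acts as $-\psi_h-\psi_{h'}$, and
\begin{equation}\label{eq:thom}
[\Gamma;f\ell_e\beta]=[\Gamma/e;f\,\xi_*\beta]\qquad\text{for }f\in\PP_0(\Gamma/e)\text{ and }\xi\colon\Mbar_\Gamma\to\Mbar_{\Gamma/e}.
\end{equation}
We interpret $\kappa_m$ as the class $\pi_*\psi_{n+1}^{m+1}$, and define the \emph{realization} of a tropical class by
\[
\rho(a)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,[\Gamma;a_\Gamma^\circ].
\]

\begin{lemma}\label{lem:LH}
The cohomology $L^*$ of a neighborhood of $\calM_\Gamma$, with supports in $\calM_\Gamma$, is isomorphic to $\PP_0(\Gamma)\otimes_{\Q[\ell]}H^*(\calM_\Gamma)$ through $f\otimes\beta\mapsto\beta u_f$.
\end{lemma}

\begin{proof}
Fix $\Sigma$. Let $T\to\mathbb A^{E(\Gamma)}$ be the induced toric blow-up and $F$ its central fiber. By Poincar\'e duality, the group at level $\Sigma$ is the Borel--Moore homology of an $F$-bundle over $\calM_\Gamma$. The homology of $F$ is even \cite[Sections 2 and 3]{HSt}. Hence the equivariant cohomology of $T$ with supports in $F$ is a free $\Q[\ell]$-module, and a basis of it restricts to a basis of $H^*_F(T)$. Apply the Leray--Hirsch theorem and pass to the limit over $\Sigma$.
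\end{proof}

We use stable cohomology in the following form \cite{Harer,Looijenga,MW}. For every $j$ there is an $h$ such that
\[
\Q[\psi_1,\ldots,\psi_n,\kappa_1,\kappa_2,\ldots]\longrightarrow H^*(\calM_{g,n})
\]
is an isomorphism in degrees at most $j$, for all $g\geq h$ and all $n$. Let $U_h\subseteq X$ be the open locus where every component has geometric genus at least $h$.

\begin{lemma}\label{lem:stable}
Let $h$ be large in terms of $d$, and let $U\subseteq U_h$ be an open union of strata. Then realization is an isomorphism
\[
\bigoplus_\Gamma\calS_0^d(\Gamma)^{\Aut\Gamma}\longrightarrow L^{2d}(U),
\]
where $\Gamma$ runs over the graphs occurring in $U$.
\end{lemma}

\begin{proof}
Filter $U$ by the number of nodes. By Lemma~\ref{lem:LH}, the cohomology with supports in the stratum of $\Gamma$ is $\calS_0(\Gamma)^{\Aut\Gamma}$ in degrees at most $2d+1$. This is even, so the long exact sequences break into short exact ones in this range. Realization respects the filtration and is an isomorphism on the graded pieces.
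\end{proof}

We also need a way to test logarithmic classes by ordinary ones. For a normal crossing pair $Y$, let $Y^{(k)}$ be the smooth stack of points with $k$ distinct ordered branches. Let $f$ be a piecewise polynomial on $\R_{\geq0}^k$ that vanishes on the boundary. As above, it gives a class $u_f$ on a blow-up of a neighborhood of $Y^{(k)}$. For $\gamma\in L^*(Y)$, push $\gamma u_f$ down to this neighborhood and invert the Thom isomorphism. We call the result the \emph{moment} $\varphi_f(\gamma)\in H^*(Y^{(k)})$. It is independent of $\Sigma$ by the projection formula. It commutes with pullback along strict morphisms of pairs, since these are transversal to the strata and to the blow-downs.

\begin{lemma}\label{lem:moments}
A class in $L^*(\Mbar_{g,n})$ whose moments all vanish is zero.
\end{lemma}

\begin{proof}
We first show that the classes $[\Gamma;f\beta]$ with $\beta\in H^*(\Mbar_\Gamma)$ span $L^*(X)$. Suppose that $\gamma\in L^j(X)$ vanishes over the curves with fewer than $k$ nodes. Over the curves with at most $k$ nodes, it then comes from a class with supports in the strata of codimension $k$. Since $\gamma$ has weight $j$ and morphisms of mixed Hodge structures are strict, this class can be chosen in $W_j$. By Lemma~\ref{lem:LH} it is a sum of terms $\beta u_f$ with $\beta$ of lowest weight. Such $\beta$ extend to $\Mbar_\Gamma$. Subtract the corresponding classes and increase $k$.

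By \eqref{eq:thom}, graphs without bridges suffice. For these,
\[
\int\gamma\cdot[\Gamma;f\beta]=\int_{\Mbar_\Gamma}\varphi_f(\gamma)\,\beta .
\]
The lemma follows from Poincar\'e duality on $X_\Sigma$.
\end{proof}

\subsection{Clutching and forgetful maps}
Let $\Gamma$ be obtained by joining $\Gamma_1$ and $\Gamma_2$ with a bridge $e$. Then $\calS(\Gamma)=\calS(\Gamma_1\sqcup\Gamma_2)$, and we put $(\gl^*a)_{\Gamma_1\sqcup\Gamma_2}=a_\Gamma$. In terms of primitive parts,
\begin{equation}\label{eq:glprim}
(\gl^*a)^\circ_{\Gamma_1\sqcup\Gamma_2}=a_\Gamma^\circ+a_{\Gamma/e}^\circ.
\end{equation}

Label the extra marking on $\Mbar_{g,n+1}$ by $0$. A graph of type $(g,n+1)$ arises from its stabilization $\Gamma$ in one of three ways, and in each case we define $\pi^*a$ by a substitution in $a_\Gamma$.
\begin{itemize}
\item In $\Gamma_x$ the leg $0$ is attached to a vertex $x$. Replace $\kappa_m(x)$ by $\kappa_m(x)-\psi_0^m$.
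\item In $\Gamma_e$ it is attached to a new vertex that divides an edge $e$ into $e'$ and $e''$. Replace $\ell_e$ by $\ell'+\ell''$, the sum of their lengths.
\item In $\Gamma_i$ it is attached to a new vertex on the leg $i$. Move $\psi_i$ to the half-edge of the new bridge at the old vertex.
\end{itemize}
The strata of the first kind form the open set $\Cs\subseteq\Mbar_{g,n+1}$, which is the complement of the nodes and markings in the universal curve.

The new vertex in the other two cases is the \emph{bubble}. Its moduli space is a point, so \emph{we set its $\psi$ and $\kappa$ variables to zero} whenever we discuss $\pi$. The remaining polynomial ring is still free over $\Q[\ell]$. Hence the preceding definitions apply, and Lemma~\ref{lem:stable} holds for $\pi^{-1}(U_h)$ with the same proof.

\begin{proposition}\label{prop:functorial}
Realization commutes with pullback along clutching maps and forgetful maps.
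\end{proposition}

\begin{proof}
The stack $\bigsqcup_\Gamma[\Mbar_\Gamma/\Aut\Gamma]$ parametrizes curves with a chosen set of nodes. After base change along a clutching map, the chosen set either contains the new node $e$ or does not. In both cases the other chosen nodes define a graph $\Gamma_1\sqcup\Gamma_2$, and the neighborhood pulls back to $N_{\Gamma_1\sqcup\Gamma_2}$. In the first case the Thom class $\ell_e$ restricts to $-\psi_\star-\psi_\bullet$. So the two cases contribute the two terms of \eqref{eq:glprim}.

For the forgetful map, consider a term $f\beta$ of $a^\circ_\Gamma$, with $f\in\PP_0(\Gamma)$ and $\beta$ a polynomial in $\psi$ and $\kappa$. Let $\beta_x$ be the result of the substitution for $\Gamma_x$. For $e=\{h,h'\}$ with $h\in e'$, we display only the argument $\ell_e$ of $f$. The term contributes the following primitive parts to $\pi^*a$:
\begin{equation}\label{eq:piprim}
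\begin{aligned}
\Gamma_x&:\ f\beta_x,\qquad\qquad\Gamma_i:\ f\cdot(\beta-\beta|_{\psi_i=0}),\\
\Gamma_e&:\ f(\ell'+\ell'')\,\beta-f(\ell'')\,\beta|_{\psi_h=0}-f(\ell')\,\beta|_{\psi_{h'}=0}.
\end{aligned}
\end{equation}
Indeed, these expressions vanish on all facets. Their sum over those contractions that preserve the stabilization is the prescribed substitution in $f\beta$.

Geometrically, $N_\Gamma$ pulls back to a neighborhood of the universal curve over $\Mbar_\Gamma$. The components of this curve are the $\Mbar_{\Gamma_x}$, and they meet along the $\Mbar_{\Gamma_e}$. The class $\pi^*u_f$ comes from the piecewise polynomial that equals $f$ on $\sigma_{\Gamma_x}$ and $f(\ell'+\ell'')$ on $\sigma_{\Gamma_e}$. The sum of the traces of the classes $u_f$ on the $N_{\Gamma_x}$ comes from the one that equals $f$ on $\sigma_{\Gamma_x}$ and $f(\ell')+f(\ell'')$ on $\sigma_{\Gamma_e}$. All these classes with supports are pulled back from the Artin fan, where they are determined by their functions \cite[Theorem 59]{PRSS}. Hence
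\[
\pi^*[\Gamma;f\beta]=\sum_x[\Gamma_x;f\,\pi_x^*\beta]+\sum_e\big[\Gamma_e;\big(f(\ell'+\ell'')-f(\ell')-f(\ell'')\big)\beta\big],
\]
where $\pi_x\colon\Mbar_{\Gamma_x}\to\Mbar_\Gamma$ forgets the marking $0$. The usual comparison formulas for $\psi$ and $\kappa$ give
\[
\pi_x^*\beta=\beta_x+\sum_hs_{h*}\frac{\beta-\beta|_{\psi_h=0}}{-\psi_h},
\]
where $s_h$ runs over the sections of $\pi_x$. Here $-\psi_h$ is the length of the edge created by $s_h$. Substituting this and using \eqref{eq:thom}, we obtain exactly \eqref{eq:piprim}. The automorphism factors match, because the groupoid of graphs of type $(g,n+1)$ is that of graphs of type $(g,n)$ with a chosen vertex, edge, or leg.
\end{proof}

\section{Field theories in tropical geometry}\label{sec:trop}

Let $V=\bigoplus_{\lambda}V_\lambda$ be graded by an abelian group, with all $V_\lambda$ finite-dimensional and $\one\in V_0$. We take homogeneous dual bases. All multilinear maps on $V$, including $\eta$ and $\Omega_{g,n}$, are required to have weight zero, meaning that they vanish unless the degrees of the inputs sum to zero. The trivial grading covers all finite-dimensional $V$.

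The degree zero part of a partial theory makes $V$ a commutative Frobenius algebra with unit $\one$ and trace $\varepsilon(v)=\eta(v,\one)$. It also defines the handle element $\alpha\in V_0$. Degenerating to a rational curve with elliptic tails shows that the degree zero part of $\Omega_{g,n}(v)$ is $\varepsilon(\alpha^gv_1\cdots v_n)$. We fix $(V,\alpha)$ and speak of theories \emph{on} $(V,\alpha)$.

\subsection{Tropical field theories}
Let $G$ be a connected graph, without legs or genera, and let $u=(u_x)\in V^{V(G)}$ label its vertices. Contracting an edge between distinct vertices multiplies their labels. Contracting a loop multiplies the label of its vertex by $\alpha$. This defines a labelling $u/J$ of every contraction $G/J$.

\begin{definition}\label{def:tft}
A \emph{tropical field theory} on $(V,\alpha)$ is an isomorphism-invariant family of multilinear maps $a_G\colon V^{V(G)}\to\calP(G)$, indexed by the connected graphs, with the following properties.
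\begin{enumerate}
\item[(T1)] For the one-point graph, $a_G=\varepsilon$. If $G$ is obtained by joining $G_1$ and $G_2$ at a vertex $x$, then
\[
a_G(\ldots,u_x)=\sum_ja_{G_1}(\ldots,u_xe_j)\,a_{G_2}(\ldots,e^j).
\]
\item[(T2)] On the facet $\ell_e=0$ we have $a_G(u)=a_{G/e}(u/e)$.
\item[(T3)] Subdivide an edge $e$, label the new vertex by $\one$, and set its two $\psi$ variables to zero. The resulting value is $a_G(u)$ with $\ell_e=\ell'+\ell''$.
\end{enumerate}
\end{definition}

Let $I$ be the graph consisting of one bridge, with variables $\psi$ and $\psi'$. Define $R(z)\in\End(V)[[z]]$ by $a_I(u,u')|_{\psi'=0}=\eta(u,R(\psi)u')$. By (T1) and (T3),
\begin{equation}\label{eq:bridge}
a_I(u,u')=\sum_j\eta\big(u,R(\psi)e_j\big)\,\eta\big(u',R(\psi')e^j\big).
\end{equation}
Then (T2) for $I$ says that $R(0)=\id$ and $R(z)R(-z)^*=\id$. We call a series with these properties that preserves the grading an \emph{$R$-matrix}.

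Define $t_m\in V_0$ by $R(z)\one=\exp(-\sum_mt_mz^m)$. For a stable graph $\Gamma$ with underlying graph $G$, put
\begin{equation}\label{eq:labels}
a_\Gamma(v)=a_G(u),\qquad u_x=\alpha^{g(x)}\exp\Big(\sum_{m\geq1}t_m\kappa_m(x)\Big)\prod_{i\text{ at }x}R(\psi_i)v_i .
\end{equation}
By (T2) this is a tropical class. We denote its realization by
\begin{equation}\label{eq:sum}
\Omega^a_{g,n}(v)=\sum_\Gamma\frac1{|\Aut\Gamma|}\Big[\Gamma;\sum_{J\subseteq E(\Gamma)}(-1)^{|J|}a_{\Gamma/J}(v)\Big].
\end{equation}

It is convenient to relax the unit on both sides. A \emph{weak theory} is a system with values in $L^{2*}(\Mbar_{g,n})$ that satisfies (i) and (ii) of Definition~\ref{def:cohft}, and satisfies (iii) over $\Cs$. A \emph{weak tropical theory} satisfies (T1) and (T2), and satisfies (T3) for $G=I$. The formulas above make sense for weak tropical theories.

A \emph{block} is a connected graph with at least one edge that is not the join at a vertex of two such graphs. Every connected graph with an edge is a tree-like join of its blocks.

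\begin{lemma}\label{lem:free}
A weak tropical theory is determined by its $R$-matrix and by the primitive parts
\[
a_B^\circ(u)=\sum_J(-1)^{|J|}a_{B/J}(u/J)
\]
for the blocks $B\neq I$. Every $R$-matrix occurs together with every invariant family $a_B^\circ\colon V^{V(B)}\to\calP_0(B)$.
\end{lemma}

\begin{proof}
Define $a_G^\circ$ for all $G$ by the same formula. In a Frobenius algebra, $\sum_jue_j\otimes e^j=\sum_je_j\otimes ue^j$. So the operation in (T1) is symmetric, associative, and compatible with contractions. Hence (T1) holds for $a$ if and only if it holds for $a^\circ$, and a family satisfying it is freely determined by its values on blocks. As for tropical classes, (T2) is equivalent to $a_G^\circ\in\calP_0(G)$ for all $G$. By (T1), it suffices to require this for blocks. The block $I$ is described by \eqref{eq:bridge}.
\end{proof}

\begin{proposition}\label{prop:exist}
If $a$ is a weak tropical theory, then $\Omega^a$ is a weak theory on $(V,\alpha)$. If $a$ satisfies (T3), then $\Omega^a$ is a partial logarithmic CohFT. The converse of the last statement holds when $\alpha$ is invertible.
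\end{proposition}

\begin{proof}
Equivariance, axiom (ii), and the degree zero part are clear. By Proposition~\ref{prop:functorial}, we may check the other axioms on the tropical classes \eqref{eq:labels}. If $\Gamma$ joins $\Gamma_1$ and $\Gamma_2$ by a bridge, then (T1) and \eqref{eq:bridge} give
\[
a_\Gamma(v)=\sum_ja_{\Gamma_1}(v_{I_1},e_j)\,a_{\Gamma_2}(v_{I_2},e^j).
\]
This proves (i).

Next compare $a(v,\one)$ with $\pi^*a(v)$. They agree on $\Gamma_x$ by the definition of the $t_m$, which gives (iii) over $\Cs$. They agree on $\Gamma_i$ by (T1) and the definition of $R$. They agree on $\Gamma_e$ if (T3) holds.

Conversely, suppose that $\Omega^a$ satisfies (iii). Fix a degree $d$ and a large $h$. By Lemma~\ref{lem:stable} for $\pi^{-1}(U_h)$, the two tropical classes agree in degree $d$ on $\Gamma_e$ whenever all genera in $\Gamma$ are at least $h$. Take for $\Gamma$ a given graph $G$ with genus $h$ and one leg at each vertex. Set all $\kappa$ variables and the $\psi$ variables of the legs to zero. This gives (T3) in degree $d$ for the labels $\alpha^hv_x$, which are arbitrary if $\alpha$ is invertible.
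\end{proof}

\subsection{First order deformations}
From now on $\alpha$ is invertible. Suppose that two weak theories on $(V,\alpha)$ agree in degrees below $d\geq1$. Let $\delta_{g,n}(v)\in L^{2d}(\Mbar_{g,n})$ be the degree $d$ part of their difference. Write $v^K$ for the product of the $v_i$ with $i\in K$. Then
\begin{align}
\gl^*\delta_{g,n}(v)&=\delta(v_{I_1},\alpha^{g_2}v^{I_2})\boxtimes1+1\boxtimes\delta(v_{I_2},\alpha^{g_1}v^{I_1}),\label{eq:der}\\
\delta_{g,n+1}(v,\one)&=\pi^*\delta_{g,n}(v)\quad\text{over }\Cs.\label{eq:derunit}
\end{align}
We show first that $\delta$ is detected in large genus, and then we compute it there.

\begin{proposition}\label{prop:detect}
If for some $h$ all classes $\delta_{g,n}(v)$ vanish on $U_h$, then $\delta=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments}, it suffices to fix a homogeneous $f$ on $\R_{\geq0}^k$ and to show that the classes $c=\varphi_f(\delta_{g,n}(v))$ vanish. They all have the same degree $j$. Enlarge $h$ so that degree $j$ is in the stable range for genus $h$.

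Let $\Gamma$ be a stable graph with $k$ ordered non-separating edges, and let $S$ be a set of vertices of genus at least $h$. Put
\[
Z_{\Gamma,S}=\prod_{x\in S}\calM_{g(x),n(x)}\times\prod_{x\notin S}\Mbar_{g(x),n(x)}\longrightarrow\Mbar_{g,n}^{(k)} .
\]
Write $\chi(x)=2g(x)-2+n(x)$. We prove that $c$ vanishes on $Z_{\Gamma,S}$, for all $g,n,v,\Gamma,S$, by induction on $\sum_{x\notin S}\chi(x)$. The case $S=\emptyset$ gives the proposition. If $S$ contains all vertices, then $Z_{\Gamma,S}$ lies over $U_h$, and $c$ vanishes there by hypothesis. Otherwise choose $x\notin S$ and write $Z_{\Gamma,S}=\Mbar_x\times Z$.

\emph{Step 1: adding a point.} Let $\Cs_x$ be the complement of the nodes and markings in the universal curve over $\Mbar_x$. We claim that pullback from $\Mbar_x\times Z$ to $\Cs_x\times Z$ is injective. The nodes and markings form a smooth closed substack of the universal curve, and $\psi_0$ restricts to zero on it. If $\pi^*\beta$ vanishes on $\Cs_x\times Z$, it is pushed forward from that substack. Then $\psi_0\pi^*\beta=0$, and so $\chi(x)\beta=\pi_*(\psi_0\pi^*\beta)=0$.

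\emph{Step 2: attaching a tail.} Raise the genus of $x$ by $h$, and give it a new leg with the insertion $\alpha^{-h}$. Let $\Mbar_x^+$ be the moduli stack of the new vertex. Let $c^+$ be the class on $\Mbar_x^+\times Z$ induced by $\varphi_f(\delta_{g+h,n+1}(v,\alpha^{-h}))$. Attaching a smooth tail that carries the new leg embeds $D=\Cs_x\times\calM_{h,2}$ in $\Mbar_x^+$.

Since $\delta$ vanishes on $\calM_{h,2}$, equations \eqref{eq:der} and \eqref{eq:derunit} show that $\delta_{g+h,n+1}(v,\alpha^{-h})$ and $\delta_{g,n}(v)$ have the same pullback to $\Cs\times\calM_{h,2}$. Both maps are strict, so the same is true of the moments. Thus $c^+|_{D\times Z}$ is the pullback of $c$.

\emph{Step 3: smoothing the tail.} For a curve in $\Mbar_x^+$, let $w$ be the component carrying the new leg. Smoothing a node on $w$ weakly increases both $\chi(w)$ and $g(w)$, and strictly increases one of them. So the conditions $g(w)\geq h$ and $\chi(w)>2h+1$ define an open set $U$. We claim that $c^+$ vanishes on $U\times Z$.

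Stratify $U$ by the graph that records only the nodes lying on $w$. Each stratum of $U\times Z$ is a finite quotient of
\[
\calM_{g(w),n(w)}\times\prod_y\Mbar_{g(y),n(y)}\times Z,
\]
where $y$ runs over the connected components of the rest of the curve. We have
\[
\sum_y\chi(y)=\chi(x)+2h+1-\chi(w)<\chi(x).
\]
So $c^+$ vanishes on every stratum, by induction with $w$ added to $S$.

Add the strata in decreasing lexicographic order of $(\chi(w),g(w))$. The partial unions are open. The Euler class of the normal bundle of a stratum is a product of factors $-\psi-\psi'$, with $\psi$ a cotangent class on $w$. In degrees at most $j$, the cohomology of the product above is a polynomial ring in the classes of $w$ over the cohomology of the other factors. So the Euler class is not a zero divisor in this range. By the Gysin sequence, a class of degree $j$ on a partial union that vanishes on the last stratum and on its complement is zero. This proves the claim.

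\emph{Step 4: conclusion.} Smoothing the attaching node of a curve in $D$ gives a curve in $U$, and smoothing only other nodes stays in $D$. So $U\cup D$ is open, and $D$ is a smooth closed divisor in it. By Step 3 and the Gysin sequence, $c^+|_{D\times Z}$ is divisible by $\psi_\star+\psi_\bullet$, where $\bullet$ lies on the tail. In the stable range $\psi_\bullet$ is a free variable over $H^*(\Cs_x\times Z)$, and by Step 2 the class does not involve it. Substituting $\psi_\bullet=-\psi_\star$ shows that $c$ vanishes on $\Cs_x\times Z$. Step 1 completes the induction.
\end{proof}

For large $h$, Lemma~\ref{lem:stable} writes $\delta_{g,n}(v)|_{U_h}$ uniquely as a realization. Denote its primitive parts by $\delta_\Gamma(v)\in\calS_0^d(\Gamma)$. For a vertex $x$, put $\bar u_x=\alpha^{g(x)}\prod_{i\text{ at }x}v_i$.

\begin{proposition}\label{prop:linear}
There are a grading-preserving $r\in\End(V)$ with $r^*=(-1)^{d+1}r$, and invariant maps $f_B\colon V^{V(B)}\to\calP_0^d(B)$ for the blocks $B\neq I$, with the following property. Let $\Gamma$ have underlying graph $G$ and all genera at least $4h$.
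\begin{enumerate}[(i)]
\item If $G$ has no edges, then
\[
\delta_\Gamma(v)=\sum_i\varepsilon\Big(\alpha^gr(v_i)\prod_{j\neq i}v_j\Big)\psi_i^d-\varepsilon\Big(\alpha^gr(\one)\prod_jv_j\Big)\kappa_d .
\]
\item If $G=I$, with vertices $x$ and $y$, then $\delta_\Gamma(v)=\eta(\bar u_x,r\bar u_y)\,\psi^d+\eta(r\bar u_x,\bar u_y)\,\psi'^d$.
\item If $G$ is any other block, then $\delta_\Gamma(v)=f_G(\bar u)$.
\item If $G$ has at least two blocks, then $\delta_\Gamma(v)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All genera in this proof are at least $h$. Join $\Gamma_1$ and $\Gamma_2$ by a bridge $e$ to form $\Gamma$. By \eqref{eq:glprim}, Proposition~\ref{prop:functorial}, and Lemma~\ref{lem:stable}, equation \eqref{eq:der} becomes
\begin{equation}\label{eq:G}
\delta_\Gamma(v)+\delta_{\Gamma/e}(v)=\epsilon_2\,\delta_{\Gamma_1}(v_{I_1},\alpha^{g_2}v^{I_2})+\epsilon_1\,\delta_{\Gamma_2}(v_{I_2},\alpha^{g_1}v^{I_1}).
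\end{equation}
Here $\epsilon_i=1$ if $\Gamma_i$ has no edges, and $\epsilon_i=0$ otherwise. The term $\delta_\Gamma$ is divisible by $\ell_e$, so it disappears when we set $\psi_\bullet=-\psi_\star$. In the same way, \eqref{eq:derunit} becomes
\begin{equation}\label{eq:U}
\delta_{\Gamma_x}(v,\one)=\delta_\Gamma(v)\big|_{\kappa_m(x)\mapsto\kappa_m(x)-\psi_0^m}.
\end{equation}

\emph{Graphs with edges.} Let $\Gamma_1$ have an edge, let $\star$ be attached at $x$, and let $\Gamma_2$ be a single vertex $y$. Setting $\psi_\bullet=-\psi_\star$ in \eqref{eq:G} gives
\begin{equation}\label{eq:tail}
\delta_{\Gamma/e}(v)=\delta_{\Gamma_1}(v_{I_1},\alpha^{g_2}v^{I_2}).
\end{equation}
The left side is free of $\psi_\star$, and it involves $\kappa_m(x)$ only through $\kappa_m(x)+\kappa_m(y)$. The right side is free of $\kappa_m(y)$. So neither side involves $\psi_\star$ or $\kappa_m(x)$. The insertion $\alpha^{g_2}v^{I_2}$ is arbitrary, and \eqref{eq:U} lets us add a leg at any vertex. Hence, for a graph with an edge, $\delta_\Gamma$ involves no $\kappa$ variables and no $\psi$ variables of legs.

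We can now change the data at a vertex $x$ without changing $\delta_\Gamma(v)$. First add a leg with insertion $\one$. Then use \eqref{eq:tail} to raise the genus by $h$ and to replace this insertion by $\alpha^{-h}$. Finally use \eqref{eq:tail} backwards, with $g_2=g(x)$, to reach genus $h$ and a single leg with insertion $\alpha^{-h}\bar u_x$. Doing this at every vertex shows that $\delta_\Gamma(v)=f_G(\bar u)$ for an invariant multilinear map $f_G$ that depends only on $G$. This proves (iii).

If $G$ has at least two blocks, it underlies some $\Gamma/e$ for which both $\Gamma_1$ and $\Gamma_2$ have edges. Then the right side of \eqref{eq:G} is zero, and so $f_G=0$. This proves (iv).

\emph{Graphs without edges.} Let $\Gamma_1$ and $\Gamma_2$ be single vertices, and set $\psi_\star=\psi_\bullet=0$ in \eqref{eq:G}. After the substitution $\kappa_m=\kappa_m(x)+\kappa_m(y)$, no monomial of $\delta_{\Gamma/e}$ involves variables from both vertices. This holds for every partition of the legs. It excludes all monomials with two $\kappa$ factors, with a $\kappa$ and a $\psi$ factor, or with two different $\psi$ factors. So for a single vertex of genus $g\geq2h$,
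\[
\delta_\Gamma(v)=\sum_ip^i_{g,n}(v)\,\psi_i^d+q_{g,n}(v)\,\kappa_d .
\]
Define $r\in\End(V)$ and $s\in V_0$ by $p^1_{2h,2}(v,w)=\varepsilon(\alpha^{2h}r(v)w)$ and $q_{2h,1}(w)=\varepsilon(\alpha^{2h}sw)$. Compare coefficients in \eqref{eq:G} with $g_1=2h$, and with $I_1=\{i\}$ or $I_1=\emptyset$. For $g\geq4h$ this gives
\[
p^i_{g,n}(v)=\varepsilon\Big(\alpha^gr(v_i)\prod_{j\neq i}v_j\Big),\qquad q_{g,n}(v)=\varepsilon\Big(\alpha^gs\prod_jv_j\Big).
\]
Equation \eqref{eq:U} gives $s=-r(\one)$, which proves (i). Substituting (i) into \eqref{eq:G} gives (ii). Since (ii) vanishes at $\psi'=-\psi$, we have $r^*=(-1)^{d+1}r$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:class}
Let $\alpha$ be invertible. Then the graph sum \eqref{eq:sum} defines a bijection $a\mapsto\Omega^a$ from tropical field theories on $(V,\alpha)$ to partial logarithmic CohFTs on $(V,\alpha)$ with values in cohomology.
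\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rigid}, every partial logarithmic CohFT is a weak theory. By Proposition~\ref{prop:exist}, it therefore suffices to prove that $a\mapsto\Omega^a$ is a bijection from weak tropical theories to weak theories.

For injectivity, fix a degree $d$ and a large $h$. By Lemma~\ref{lem:stable}, $\Omega^a$ determines $a_\Gamma(v)$ in degree $d$ when all genera in $\Gamma$ are at least $h$. Give each vertex of a graph $G$ genus $h$ and one leg. Setting all $\kappa$ variables and the $\psi$ variables of the legs to zero recovers $a_G$ in degree $d$.

For surjectivity, let $\Omega$ be a weak theory. We construct $a$ degree by degree using Lemma~\ref{lem:free}, starting from $R=\id$ and $a_B^\circ=0$. Suppose that $\Omega$ and $\Omega^a$ agree in degrees below $d$. Apply Proposition~\ref{prop:linear} to the degree $d$ part $\delta$ of $\Omega-\Omega^a$. Define a weak tropical theory $b$ by the $R$-matrix $R(z)\exp(rz^d)$ and by $b_B^\circ=a_B^\circ+f_B$.

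The primitive parts $b^\circ_\Gamma(v)$ and $a^\circ_\Gamma(v)$ agree below degree $d$. In degree $d$ their difference is given by the four formulas of Proposition~\ref{prop:linear}. For (i), note that $t_d$ changes by $-r(\one)$. For (ii), use \eqref{eq:bridge}. Formula (iii) holds by construction. For (iv), use (T1) and the fact that the primitive part of every block has positive degree.

So $\Omega$ and $\Omega^b$ agree below degree $d$, and the degree $d$ part of their difference vanishes on $U_{4h}$. By Proposition~\ref{prop:detect} it is zero. This step changes $a$ only in degrees at least $d$. Hence the process converges to a weak tropical theory whose graph sum is $\Omega$.
\end{proof}

\begin{corollary}
In cohomology, every value of a partial logarithmic CohFT on $(V,\alpha)$ with $\alpha$ invertible is tautological. That is, it is a linear combination of classes $[\Gamma;f\beta]$, with $f$ piecewise polynomial and $\beta$ a monomial in $\psi$ and $\kappa$ classes.
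\end{corollary}

\begin{thebibliography}{PRSS24}

\bibitem[AW97]{AW} D. Abramovich and J. Wang, \emph{Equivariant resolution of singularities in characteristic $0$}, Math. Res. Lett. \textbf{4} (1997).

\bibitem[BGU24]{BGU} G. Borot, A. Giacchetto, and G. Umer, \emph{Symmetries of F-cohomological field theories and F-topological recursion}, preprint (2024).

\bibitem[BRR26]{BRR} G. Borot, S. Ragni, and P. Rossi, \emph{Reconstruction of F-cohomological field theories on moduli of compact type}, arXiv:2604.07270.

\bibitem[Bri96]{Brion} M. Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, Banach Center Publ. \textbf{36} (1996).

\bibitem[Del74]{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[Giv01]{Givental} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

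\bibitem[Har85]{Harer} J. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. \textbf{121} (1985).

\bibitem[HSt02]{HSt} T. Hausel and B. Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002).

\bibitem[HHS26]{HHS} L. Herr, D. Holmes, and P. Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[HS23]{HS} D. Holmes and P. Spelier, \emph{Logarithmic cohomological field theories}, arXiv:2308.01099.

\bibitem[HMU19]{HMU} A. Huszar, S. Marcus, and M. Ulirsch, \emph{Clutching and gluing in tropical and logarithmic geometry}, J. Pure Appl. Algebra \textbf{223} (2019).

\bibitem[Kim92]{Kimura} S. Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992).

\bibitem[Knu83]{Knudsen} F. Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. \textbf{52} (1983).

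\bibitem[KM94]{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem[LRZ15]{LRZ} S.-Q. Liu, Y. Ruan, and Y. Zhang, \emph{BCFG Drinfeld--Sokolov hierarchies and FJRW-theory}, Invent. Math. \textbf{201} (2015).

\bibitem[Loo96]{Looijenga} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[MW07]{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007).

\bibitem[Niz06]{Niziol} W. Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[PRSS24]{PRSS} R. Pandharipande, D. Ranganathan, J. Schmitt, and P. Spelier, \emph{Logarithmic tautological rings of the moduli spaces of curves}, arXiv:2410.22546.

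\bibitem[PZ18]{PZ} R. Pandharipande and D. Zvonkine, \emph{Cohomological field theories with non-tautological classes}, arXiv:1802.08981.

\bibitem[Spe25]{Spelier} P. Spelier, \emph{Splitting formulas for the logarithmic double ramification cycle}, arXiv:2504.09726.

\bibitem[Tel12]{Teleman} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem[Tsu19]{Tsuji} T. Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunis. J. Math. \textbf{1} (2019).

\end{thebibliography}

\end{document}
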